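\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\CT}{C_c^\infty}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\delta_\Gamma}
\newcommand{\dv}{\mathrm{dv}_g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
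\newcommand{\pa}[2]{(#1\,|\,#2)}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\title[Lorentzian quasi-Fuchsian spectra from the boundary]{Spectra of Lorentzian quasi-Fuchsian manifolds from a Fredholm equation on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delarue, Guillarmou and Monclair proved that the pseudo-Riemannian Laplacian of a three-dimensional quasi-Fuchsian Lorentzian manifold has a meromorphic resolvent with poles of finite rank, and related it to the resolvent of the spacelike geodesic flow and to the Poincar\'e series. We give a short proof of these results without microlocal analysis or symbolic coding. The meromorphic continuations follow from a Fredholm equation produced by a partition of unity near the limit set. The quantum-classical correspondence follows from integration in polar coordinates. The description of the leading pole uses the known exponential mixing of the flow.
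\end{abstract}

\maketitle

\section{Introduction}

A quasi-Fuchsian Lorentzian manifold is the quotient $M=\Gamma\backslash\Omega$ of a domain in anti-de Sitter space $\AdS_3$ by a surface group of isometries. Its Laplacian $\Box_g$ is a wave operator, so the elliptic methods that define resonances on convex co-compact hyperbolic manifolds are not available. Delarue, Guillarmou and Monclair \cite{DGM} showed that resonances exist nonetheless. They continued meromorphically to $\C$ the resolvent of the spacelike geodesic flow, then the Poincar\'e series, and finally a resolvent of $\Box_g$.

Their proof verifies Axiom A, places the trapped set in a strictly convex neighborhood, applies the microlocal theory of open systems \cite{DG} and globalizes the result. It then writes the Poincar\'e series as a pairing of currents with the resolvent on $2$-forms, following \cite{DR}, and splits $2$-forms into line bundles to return to functions. We replace these steps by two observations.
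\begin{enumerate}
\item[(I)] Each point of the limit set is expanded by some element of $\Gamma$. Together with a partition of unity, this turns $\Gamma$-invariance into an equation $(1-T_\la)V_\la=E_\la$, with $E_\la$ entire and $T_\la$ a finite sum of weighted composition operators. The chain rule and Rellich's theorem show that $1-T_\la$ is Fredholm.
\item[(II)] In geodesic polar coordinates the volume element is $\sinh^2t\,dt\,dS_x$. This alone gives the formulas relating the three objects.
\end{enumerate}

\subsection{Main results}
Put $\ip xy=x_1y_1+x_2y_2-x_3y_3-x_4y_4$ on $\R^4$ and $q(x)=-\ip xx$. The quadric $\AdS_3=\{q=-1\}$ carries the Lorentzian metric $g$ induced by $q$, and $\Box_g=d^*d$. If $\ip xy>1$, then $x$ and $y$ are joined by a spacelike geodesic of length $d(x,y)$, where $\cosh d(x,y)=\ip xy$. We write $|\cdot|$ for the Euclidean norm and $[w]=w/|w|\in\Sph^3$. The boundary of $\AdS_3$ is the torus $\TT^2=\Sph^3\cap\{q=0\}$.

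An acausal circle is a set $\Lambda=\{(\vartheta(z),z)/\sqrt2\mid z\in\Sph^1\}$, where $\vartheta:\Sph^1\to\Sph^1$ strictly decreases distances. Its convex hull $C(\Lambda)$ consists of the points of $\AdS_3$ that are positive combinations of points of $\Lambda$. We fix a \emph{quasi-Fuchsian} group $\Gamma\subset\mathrm{SO}(2,2)_\circ$: it preserves such a circle and acts freely, properly discontinuously and co-compactly on $C(\Lambda)$. Set
\[
\Omega=\{x\in\AdS_3\mid \ip xa>0\text{ for all }a\in\Lambda\},\qquad M=\Gamma\backslash\Omega .
\]
The \emph{critical exponent} $\dG$ is the abscissa of convergence of the Poincar\'e series
\[
\D_\la(x,y)=\sum_{\gamma\in\Gamma,\ \ip x{\gamma y}>1}e^{-\la d(x,\gamma y)},\qquad x,y\in\Omega .
\]
With $\omega$ the Patterson--Sullivan measure on $\Lambda$ (see Section \ref{s:leading}), the formula
\[
f_\Gamma(x)=\int_\Lambda\ip xa^{-\dG}\,d\omega(a)
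\]
defines a smooth positive function on $M$.

\subsubsection{The generator of the spacelike geodesic flow}
Let $\varphi_t$ be the geodesic flow on the bundle $\pi:T^1\AdS_3\to\AdS_3$ of vectors with $g(v,v)=1$, and let $X$ be its generator. The flow is complete on
\[
\M=\Gamma\backslash\widetilde\M\supset T^1M,\qquad \widetilde\M=\bigcup_{t\in\R}\varphi_t(T^1\Omega).
\]
The forward and backward trapped sets $\K_\pm\subset\M$ are defined by $[x\pm v]\in\Lambda$, and $h_{\rm top}$ is the topological entropy of the flow on $\K=\K_+\cap\K_-$. In the coordinates $(x,a)$ with $a=[x\pm v]$, we define measures supported on $\K_\pm$ by
\[
u_\pm=\ip xa^{-\dG}\,\dv(x)\,d\omega(a).
\]
Let $S_x$ be the area measure of the fiber over $x$. We identify functions with distributions using $\dv$ on $M$ and the Liouville measure $\mu=\frac12\dv\,dS_x$ on $\M$. We write $\pa uf$ for the bilinear pairing and $\pi_*$ for the transpose of $\pi^*$ on $T^1M$. Thus $\pi_*u_\pm=f_\Gamma$. For $\Re\la>0$ put
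\[
R_X(\la)f=\int_0^\infty e^{-\la t}f\circ\varphi_{-t}\,dt .
\]

\begin{introthm}\label{thA}
The family $R_X(\la):\CT(\M)\to\D'(\M)$ extends meromorphically to $\C$, with poles of finite rank. For some $\eps>0$, its only pole in $\Re\la>\dG-2-\eps$ is $\dG-2=h_{\rm top}-2$. This pole is simple, with residue $2c_\Gamma\,u_-\otimes u_+$ for a constant $c_\Gamma>0$.
\end{introthm}

\subsubsection{Poincar\'e series}
The fibers of $\pi$ are not compact. For a combination $A(\la)$ of translates of $R_X(\la)$ whose coefficients sum to zero, we define $\pi_*A(\la)\pi^*$ by exhausting the fibers; see Lemma \ref{l:polar}.

\begin{introthm}\label{thB}
Let $K\Subset\Omega$ be open. After finitely many terms are removed from the series, $\D_\la$ extends meromorphically to $\C$ with values in $C^\infty(K\times K)$. Its polar coefficients are kernels of finite rank operators on $M$, and
\begin{equation}\label{e:DX}
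\D_\la=\pi_*\big(\tfrac12R_X(\la-2)+\tfrac12R_X(\la+2)-R_X(\la)\big)\pi^* .
\end{equation}
The only pole in $\Re\la>\dG-\eps$ is $\dG$. It is simple, with residue $c_\Gamma f_\Gamma(x)f_\Gamma(y)$.
\end{introthm}

\subsubsection{The pseudo-Riemannian Laplacian}
For $\zeta>-1$, $\zeta\neq1$, put
\[
F_\la(\zeta)=\frac{i}{4\pi}\,\frac{(\zeta+\sqrt{\zeta^2-1})^{-\la-1}}{\sqrt{\zeta^2-1}},\qquad\text{where }\sqrt{\zeta^2-1}:=i\sqrt{1-\zeta^2}\ \text{ if }|\zeta|<1 .
\]
As in \cite{DGM}, let $R_{\Box_g}(\la)$ be the operator on $M$ with kernel $\sum_{\gamma\in\Gamma}F_\la(\ip x{\gamma y})$ for $\Re\la>-1$. We denote the residues of the two resolvents at $\la_0$ by $\Pi^X_{\la_0}$ and $\Pi^{\Box_g}_{\la_0}$. The main theorem is the following.

\begin{introthm}\label{thC}
The family $R_{\Box_g}(\la):\CT(M)\to\D'(M)$ extends meromorphically to $\C$, with poles of finite rank, and $(\Box_g+\la(\la+2))R_{\Box_g}(\la)=\mathrm{Id}$. There is an entire family of continuous operators $H(\la):\CT(M)\to\D'(M)$ such that
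\begin{equation}\label{e:BoxX}
R_{\Box_g}(\la)=\frac{i}{4\pi}\,\pi_*\big(R_X(\la)-R_X(\la+2)\big)\pi^*+H(\la).
\end{equation}
If $\Re\la_0>\dG-4$, then $\Pi^{\Box_g}_{\la_0}=\frac i{4\pi}\pi_*\Pi^X_{\la_0}\pi^*$, and every element of $\Ran\Pi^{\Box_g}_{\la_0}$ equals $\pi_*u$ for some $u\in\Ran\Pi^X_{\la_0}$. The only pole in $\Re\la>\dG-2-\eps$ is $\dG-2$. It is simple, and
\[
\Pi^{\Box_g}_{\dG-2}=\frac{i}{2\pi}\,c_\Gamma\,f_\Gamma\otimes f_\Gamma .
\]
\end{introthm}

\subsection{Previous results and comments}
These are the three theorems in the introduction of \cite{DGM}, with four points made precise.
\begin{itemize}
\item The constant in \eqref{e:BoxX} is the one in \cite[Section 7]{DGM} and in the residue formula. The introduction of that paper prints $\frac12$ instead.
\item The terms in \eqref{e:DX} and \eqref{e:BoxX} must be pushed forward together. Each one alone has a divergence near $t=0$ that does not depend on $\la$.
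\item The finitely many terms removed in Theorem \ref{thB} are entire in $\la$, but they jump across the light cones $\ip x{\gamma y}=1$. So the full series is not continuous there.
\item Surjectivity of $\pi_*$ onto $\Ran\Pi^{\Box_g}_{\la_0}$ means the inclusion $\Ran\Pi^{\Box_g}_{\la_0}\subset\pi_*\Ran\Pi^X_{\la_0}$. The reverse inclusion can fail (Remark \ref{r:onto}).
\end{itemize}

Apart from textbook facts, the continuations, the finiteness of the ranks and the identities \eqref{e:DX}, \eqref{e:BoxX} use only Mess's description of $\Gamma$ \cite{Mess}. The leading pole and the pole-free strip need an outside dynamical input. In \cite{DGM} this is the prime orbit theorem with exponential error term of Delarue, Monclair and Sanders \cite{DMS}. We quote the exponential mixing theorem of the same paper instead, which lets us avoid zeta functions and trace formulas. The quoted facts are stated in Theorem \ref{t:known}. We do not treat the further results of \cite{DGM} on vector bundles, wavefront sets and Poisson transforms.

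The closest later work we know is that of Guedes Bonthonneau, Lefeuvre and Weich \cite{GLW}, who continue flow resolvents and Poincar\'e series for general Anosov subgroups by microlocal methods. Pollicott and Sharp \cite{PS} continue zeta functions of projective Anosov surface groups by a symbolic coding.

Our ingredients have well-known precedents. Covering a limit set by regions of expansion is due to Sullivan \cite{Sul}. Lemma \ref{l:LY} is a form of the classical bound on the essential spectral radius for expanding maps \cite{Rue}, and Sobolev spaces of mixed order adapted to smooth foliations appear in \cite{Bal}. Continuing a series through a Fredholm equation that it satisfies is the method of Selberg and Bernstein \cite{BL}; for convex co-compact groups, Bunke and Olbrich \cite{BO} work with invariant distributions on the boundary. The passage from the Bowen--Margulis measure to the Liouville measure in Section \ref{s:leading} adapts an idea of Roblin \cite{Rob}, made effective by Oh and Winter \cite{OW}.

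\subsection{Structure of the paper}
Section \ref{s:geom} collects the geometric estimates and Section \ref{s:fred} sets up the Fredholm equation. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in Sections \ref{s:flow}, \ref{s:poinc} and \ref{s:box}.

\section{Geometry of quasi-Fuchsian spacetimes}\label{s:geom}

In this section we show that large elements of $\Gamma$ are close to matrices of rank one, and deduce the dynamical properties we need.

\subsection{Coordinates on the unit spacelike tangent bundle}
Let $N=\R_{>0}\TT^2$ be the light cone. The map $(x,v)\mapsto(\eta,\xi)=(x-v,x+v)/\sqrt2$ identifies $T^1\AdS_3$ with $\{(\eta,\xi)\in N^2\mid\ip\eta\xi=1\}$, and
\[
\varphi_t(\eta,\xi)=(e^{-t}\eta,e^t\xi),\qquad \pi(\eta,\xi)=(\eta+\xi)/\sqrt2 .
\]
Let $\sigma$ be the area measure of $q|_{\TT^2}$. On a section $a\mapsto\ell(a)a$ of $N$, the form $q$ induces the metric $\ell^2q|_{\TT^2}$. This has two consequences. First, for $\gamma\in\mathrm{SO}(2,2)_\circ$ the map $a\mapsto\gamma\cdot a:=[\gamma a]$ has Jacobian $|\gamma a|^{-2}$ on $\TT^2$. Second, $v\mapsto x\pm v$ is an isometry from $T^1_x\AdS_3$ onto the section $a\mapsto a/\ip xa$ over $\{\ip xa>0\}$, so
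\begin{equation}\label{e:Sx}
dS_x=\ip xa^{-2}d\sigma(a),\qquad |x\pm v|=\ip xa^{-1},\qquad a=[x\pm v].
\end{equation}

\subsection{Large elements of $\Gamma$}
Acausality means that $\ip ab>0$ for distinct $a,b\in\Lambda$. Hence $C(\Lambda)\subset\Omega$. We also have
\begin{equation}\label{e:minus1}
\ip xy>-1\qquad\text{for }x,y\in\Omega .
\end{equation}
Indeed, write $x+y=(w',w'')\in\R^2\times\R^2$ and pair it with $(\vartheta(z),z)$, where $z\cdot w''=|w''|$. This gives $|w'|>|w''|$, that is, $\ip{x+y}{x+y}>0$.

\begin{lemma}\label{l:rank1}
There are $\kappa\in(0,1]$ and points $a_\gamma,b_\gamma\in\Lambda$ such that, for $\gamma\in\Gamma$,
\[
\gamma/\|\gamma\|=a_\gamma\ip{b_\gamma}\cdot+O(\|\gamma\|^{-\kappa}).
\]
\end{lemma}

\begin{proof}
Identify $(\R^4,q)$ with $(M_2(\R),-\det)$. By \cite{Mess}, $\Gamma$ is the fundamental group of a closed surface and acts by $\gamma x=\gamma_1x\gamma_2^{-1}$, where $\gamma\mapsto\pm\gamma_i$ are the holonomies of two hyperbolic metrics. The singular values of $\gamma$ are $\|\gamma_1\|^{\pm1}\|\gamma_2\|^{\pm1}$. By the \v Svarc--Milnor lemma, both $\log\|\gamma_i\|$ are comparable to the word length up to additive constants. So the second singular value is $O(\|\gamma\|^{1-\kappa})$ for some $\kappa\in(0,1]$. The top singular vectors are matrices of rank one, hence isotropic. Since $\gamma^{-1}$ is the adjoint of $\gamma$ for $\ip\cdot\cdot$, there are $u,w\in\TT^2$ with
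\[
\gamma/\|\gamma\|=u\ip w\cdot+O(\|\gamma\|^{-\kappa}),\qquad
\gamma^{-1}/\|\gamma\|=w\ip u\cdot+O(\|\gamma\|^{-\kappa}).
\]
Three distinct points of $\Lambda$ have an invertible Gram matrix, so no point of $\TT^2$ is orthogonal to $\Lambda$. By compactness there is $b\in\Lambda$ with $|\ip wb|\geq c$, where $c>0$ is independent of $\gamma$. Then $\gamma\cdot b\in\Lambda$ lies within $O(\|\gamma\|^{-\kappa})$ of $\pm u$. The same argument applies to $w$, which proves the claim up to a sign. Choose $a,b\in\Lambda$ with $\ip a{a_\gamma}\geq c$ and $\ip b{b_\gamma}\geq c$. As $\ip a{\gamma b}\geq0$, the sign is $+$ for all large $\gamma$.
\end{proof}

It follows that, uniformly for $x,y$ in a compact subset of $\Omega$ and as $\gamma\to\infty$,
\begin{equation}\label{e:size}
\ip x{\gamma y}\asymp|\gamma y|\asymp\|\gamma\|,\qquad \operatorname{dist}([\gamma y],\Lambda)\to0 .
\end{equation}
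In particular $\dG$ is the abscissa of convergence of $\sum_\gamma\|\gamma\|^{-s}$. It is finite because $\log\|\gamma\|$ is comparable to the word length.

\begin{lemma}\label{l:return}
Let $L\subset\widetilde\M$ be compact. If $z=(\eta,\xi)\in L$ and $\gamma\varphi_tz\in L$, then $\|\gamma\|\asymp e^{|t|}$. Moreover, for such points $\operatorname{dist}([\eta],\Lambda)\to0$ uniformly as $t\to-\infty$.
\end{lemma}

\begin{proof}
There are bounded times $\tau,\tau'$ such that $x=\pi\varphi_\tau z$ and $y=\gamma\pi\varphi_{t+\tau'}z$ lie in a fixed compact subset of $\Omega$. We have $\ip x{\gamma^{-1}y}=\cosh(t+\tau'-\tau)$ and $[\gamma^{-1}y]=[e^{-t-\tau'}\eta+e^{t+\tau'}\xi]$. Now apply \eqref{e:size}.
\end{proof}

Taking $t=0$ shows that the torsion-free group $\Gamma$ acts properly on $\widetilde\M$, so $\M$ is a manifold.

\subsection{Expansion at the limit set}
Below, $d_p\gamma$ is the differential at $p$ of the action $p\mapsto\gamma\cdot p=[\gamma p]$ on $\Sph^3$.

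\begin{lemma}\label{l:expand}
There is a compact set $Q$ of pairs of distinct points of $\Lambda$ with the following property. For every $a\in\Lambda$ there is a sequence $\gamma_n\in\Gamma$ such that
\begin{enumerate}
\item $|\gamma_na|\to0$ and $\|(d_a\gamma_n)^{-1}\|\to0$;
\item if $b\in\Sph^3$ and $\ip ab>0$, then $\|d_b\gamma_n\|\to0$ and $(\gamma_n\cdot a,\gamma_n\cdot b)$ converges to a point of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $o\in C(\Lambda)$ and a compact set $K_0$ with $\Gamma K_0=C(\Lambda)$. The points $x_n=e^{-n}o+\sinh(n)\,a/\ip oa$ lie in $C(\Lambda)$, so we may choose $\gamma_n$ with $y_n=\gamma_nx_n\in K_0$. Then $\gamma_n\to\infty$. By Lemma \ref{l:rank1}, along a subsequence,
\[
\gamma_n\cdot a\to a',\qquad \gamma_n/\|\gamma_n\|\to b'\ip{a''}\cdot,\qquad \gamma_n^{-1}/\|\gamma_n\|\to a''\ip{b'}\cdot
\]
with $a',a'',b'\in\Lambda$. Since $[\gamma_n^{-1}y_n]=[x_n]\to a$, we have $a''=a$.

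Write $y_n=\alpha_n[\gamma_na]+\beta_n[\gamma_no]$ with $\alpha_n,\beta_n\geq0$, and note that $[\gamma_no]\to b'$. Pairing with $o$ gives
\[
\limsup(\alpha_n+\beta_n)\leq C_0:=\max_{K_0}\ip o\cdot\big/\min_\Lambda\ip o\cdot .
\]
Passing to the limit in $\ip{y_n}{y_n}=1$ then gives $\ip{a'}{b'}\geq C_0^{-2}$. Let $Q\subset\Lambda^2$ be defined by this inequality.

On compact subsets of $\{\ip a\cdot>0\}$, the maps $p\mapsto\gamma_n\cdot p$ converge in $C^1$ to the constant $b'$. This proves (2). Near $a'$ we have $\ip{b'}\cdot>0$. There the maps $p\mapsto\gamma_n^{-1}\cdot p$ converge in $C^1$ to a constant, and $|\gamma_n^{-1}p|\to\infty$ uniformly. Evaluating at $p=\gamma_n\cdot a$ proves (1).
\end{proof}

\section{A Fredholm equation on the boundary}\label{s:fred}

This section contains all the functional analysis of the paper.

\subsection{Composition with a contraction}

\begin{lemma}\label{l:LY}
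Let $\phi$ be a diffeomorphism of a closed Riemannian manifold $Y$, and let $w\in C^\infty(Y)$ be such that $\|d\phi\|\leq\frac12$ on $\supp w$. Put $Au=w\,(u\circ\phi)$ and $W=\sup|w|\,|\det d\phi|^{-1/2}$. Let $k\geq1$, and give $H^k(Y)$ the Hilbert norm
\[
\|u\|_k^2=\|u\|_{L^2}^2+h^2\|\nabla^ku\|^2_{L^2}.
\]
For all sufficiently small $h>0$ we have $\|A\|\leq4W$, and there is an orthogonal projection $P$ of finite rank with $\|A(1-P)\|\leq4W2^{-k}$.
\end{lemma}

\begin{proof}
We may assume $W>0$. A change of variables gives $\|Au\|_{L^2}\leq W\|u\|_{L^2}$. The chain rule, followed by interpolation, gives
\[
\|\nabla^kAu\|_{L^2}\leq 2^{-k}W\|\nabla^ku\|_{L^2}+C\|u\|_{H^{k-1}}\leq2^{1-k}W\|\nabla^ku\|_{L^2}+C'\|u\|_{L^2}.
\]
If $hC'\leq W$, then $\|Au\|_k\leq2W\big(\|u\|_{L^2}+2^{-k}\|u\|_k\big)$. By Rellich's theorem we can choose $P$ so that $\|u\|_{L^2}\leq2^{-k}\|u\|_k$ on $\ker P$.
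\end{proof}

\subsection{The equation}
We treat two cases together, one for the flow and one for the Poincar\'e series.
\begin{itemize}
\item[(F)] $Y=Z=\TT^2$, and $\Sigma\subset Y\times Z$ is the image of $\widetilde\M$ under $(\eta,\xi)\mapsto([\eta],[\xi])$. This is a $\Gamma$-invariant open subset of $\{\ip ab>0\}$ containing $Q$.
\item[(P)] $Y=\Sph^3$, $Z$ is a point, and $\Sigma=Y\times Z$.
\end{itemize}
Let $\HH_k=H^{-k}(Y)\otimes H^k(Z)$ be the Hilbert tensor product. It contains $C^k(Y\times Z)$ and is contained in $\D'(Y\times Z)$. For a distribution $V$ on $\Sigma$ or on $Y\times Z$, put
\[
(\rho_\la(\gamma)V)(a,b)=|\gamma a|^\la\,V(\gamma\cdot a,\gamma\cdot b).
\]
By a \emph{cutoff} we mean a finite sum of nonnegative functions of the form $\alpha(a)\beta(b)\in\CT(\Sigma)$. Fine product partitions of unity provide cutoffs equal to $1$ near any given compact subset of $\Sigma$. In case (F) we fix a cutoff $\chi$ equal to $1$ near $Q$. In case (P) we take $\chi=1$.

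Let $\psi$ be a cutoff. By Lemma \ref{l:expand}, each point of $\supp\psi\cap(\Lambda\times Z)$ has a neighborhood on which a single $\gamma\in\Gamma$ satisfies
\begin{equation}\label{e:good}
|\gamma a|\leq\tfrac12,\qquad\|(d_a\gamma)^{-1}\|\leq\tfrac12,\qquad\|d_b\gamma\|\leq\tfrac12,\qquad\chi(\gamma\cdot a,\gamma\cdot b)=1 .
\end{equation}
The last two conditions are void in case (P). These neighborhoods and the complement of $\Lambda\times Z$ cover $\supp\psi$. Multiplying $\psi$ by a product partition of unity finer than a Lebesgue number of this cover, we get
\[
\psi=\psi_0+\sum_{j=1}^J\psi_j,\qquad\psi_j=\alpha_j\otimes\beta_j ,
\]
where $\supp\psi_0$ misses $\Lambda\times Z$ and some $\gamma_j$ satisfies \eqref{e:good} on $\supp\psi_j$. Define
\[
T^\psi_\la=\sum_{j=1}^J\psi_j\,\rho_\la(\gamma_j),\qquad
E^\psi_\la V=\psi_0V+\sum_{j=1}^J\psi_j\big(V-\rho_\la(\gamma_j)V\big).
\]
Then $T^\psi_\la$ is an entire family of bounded operators on each $\HH_k$. The last condition in \eqref{e:good} gives
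\begin{equation}\label{e:fred}
\psi V=T^\psi_\la(\chi V)+E^\psi_\la V\qquad\text{for all }V\in\D'(\Sigma).
\end{equation}

\begin{prop}\label{p:fred}
Let $R>0$. If $k$ is large enough, then $1-T^\chi_\la$ is invertible on $\HH_k$ for large $\Re\la$, and its inverse is meromorphic in $\Re\la>-R$ with poles of finite rank.
\end{prop}

\begin{proof}
The $j$-th term of $T^\chi_\la$ is $A_j^\top\otimes B_j$. Here $B_j$ is composition with $\gamma_j$ on $Z$, with weight $\beta_j$. The operator $A_j$ is composition with $\gamma_j^{-1}$ on $Y$, and its weight at $\gamma_j\cdot a$ is $\alpha_j(a)|\gamma_ja|^\la$ times a Jacobian. By \eqref{e:good}, Lemma \ref{l:LY} applies to both, with constants
\[
W_j(\la)\leq C\sup_{a\in\supp\alpha_j}|\gamma_ja|^{\Re\la}\qquad\text{and}\qquad W_j'
\]
that do not depend on $k$. In case (P) we take $B_j=P_j'=1$ and $W'_j=1$ below. The function $S(\la)=16\sum_jW_j(\la)W_j'$ is bounded on $\Re\la>-R$ and tends to $0$ as $\Re\la\to+\infty$. Choose $k$ so large that $2^{1-k}S<1$ on this half-plane.

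Fix $\la$ in the half-plane. Take $h$ small enough for all the $A_j$ and $B_j$, and give $H^{-k}(Y)$ the dual norm. With the projections $P_j,P_j'$ of Lemma \ref{l:LY},
\[
\|T^\chi_\la\|\leq S(\la),\qquad\Big\|T^\chi_\la-\sum_j(A_jP_j)^\top\otimes B_jP_j'\Big\|\leq2^{1-k}S(\la)<1 .
\]
The subtracted sum has finite rank. So $1-T_\la^\chi$ is Fredholm, and it is invertible when $S(\la)<1$. Neither property depends on $h$, since the norms are equivalent. The analytic Fredholm theorem \cite[Theorem C.8]{DZ} completes the proof.
\end{proof}

\section{Flow resolvent and the leading resonance}\label{s:flow}

We now prove Theorem \ref{thA}. Functions on $\M$ are identified with their $\Gamma$-invariant lifts.

\subsection{Meromorphic continuation}\label{s:cont}
We use case (F). The section $z(a,b)=(a,b/\ip ab)$ gives a diffeomorphism $(\tau,a,b)\mapsto\varphi_\tau z(a,b)$ from $\R\times\Sigma$ onto $\widetilde\M$. For $f\in\CT(\M)$ and $\Re\la>0$, put
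\[
V_\la(a,b)=(R_X(\la)f)(z(a,b)).
\]
This function has three properties.

\emph{It is of class $C^k$ when $\Re\la>2k$.} Let $L\subset\widetilde\M$ be a compact set whose translates cover $\supp f$. Near a point $z\in L$, the function $f\circ\varphi_{-t}$ either vanishes or equals $f\circ\gamma\varphi_{-t}$ with $\gamma\varphi_{-t}z\in L$. By Lemma \ref{l:return}, $\gamma\varphi_{-t}$ is then the restriction of a linear map of $\R^8$ of norm $O(e^{2t})$. Hence $\|f\circ\varphi_{-t}\|_{C^k(L)}=O(e^{2kt})$.

\emph{Off $\Lambda\times\TT^2$ it is smooth, and entire in $\la$.} On a compact set of such pairs $(a,b)$, Lemma \ref{l:return} shows that $f(\varphi_{-t}z(a,b))=0$ for $t\geq t_0$, where $t_0$ depends only on that set and on $\supp f$.

\emph{For each $\gamma$, the difference $V_\la-\rho_\la(\gamma)V_\la$ is smooth, and entire in $\la$.} This follows from the invariance of $R_X(\la)f$, from the relation $\gamma z(a,b)=\varphi_\tau z(\gamma\cdot a,\gamma\cdot b)$ with $e^{-\tau}=|\gamma a|$, and from
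\begin{equation}\label{e:shift}
(R_X(\la)f)\circ\varphi_\tau=e^{-\la\tau}R_X(\la)f+\int_0^\tau e^{-\la t}f\circ\varphi_{\tau-t}\,dt .
\end{equation}

By the last two properties, $f\mapsto E^\psi_\la V_\la$ is an entire family of continuous maps $\CT(\M)\to C^\infty(Y\times Z)$, for every cutoff $\psi$. Fix $R$, and take $k$ as in Proposition \ref{p:fred}. For large $\Re\la$ we have $\chi V_\la\in\HH_k$. Applying \eqref{e:fred} first to $\chi$ and then to $\psi$, we obtain
\begin{equation}\label{e:sol}
\psi V_\la=T^\psi_\la(1-T^\chi_\la)^{-1}E^\chi_\la V_\la+E^\psi_\la V_\la .
\end{equation}
The right-hand side is meromorphic in $\Re\la>-R$. As $\psi$ and $R$ are arbitrary, \eqref{e:shift} continues $R_X(\la)$ to $\C$ as a family of continuous maps into $\D'(\widetilde\M)$. Its values remain $\Gamma$-invariant by uniqueness of continuation, so they lie in $\D'(\M)$.

Let $\la_0$ be a pole. The principal part of $(1-T^\chi_\la)^{-1}E^\chi_\la V_\la$ at $\la_0$ depends linearly on $f$ and lies in a fixed finite-dimensional space. When it vanishes, \eqref{e:sol} and \eqref{e:shift} show that $R_X(\la)f$ is holomorphic at $\la_0$ on all of $\M$. So the polar coefficients have finite rank.

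By the second property above, the ranges of the polar coefficients consist of distributions supported in $\K_-$. The transpose of $R_X(\la)$ is its conjugate by the flip $(x,v)\mapsto(x,-v)$. Their kernels are therefore supported in $\K_-\times\K_+$.

\subsection{The leading resonance}\label{s:leading}
A finite measure $\nu$ on $\TT^2$ is \emph{conformal of dimension $s$} if $\int G(\gamma a)\,d\nu(a)=\int G\,d\nu$ for all $\gamma\in\Gamma$ and all continuous $G$ on $N$ that are homogeneous of degree $-s$. It defines a measure on $T^1\AdS_3$ by
\begin{equation}\label{e:mnu}
m_\nu(f)=\iint_{\ip ab>0}\int_0^\infty f\Big(ra,\frac b{r\ip ab}\Big)\frac{dr}r\,\frac{d\nu(a)\,d\nu(b)}{\ip ab^{s}} .
\end{equation}
After integration in $r$, the integrand is homogeneous of degree $-s$ in each of $a$ and $b$. So $m_\nu$ is invariant under $\Gamma$ as well as under the flow.

The measure $\sigma$ is conformal of dimension $2$ for the whole group $\mathrm{SO}(2,2)_\circ$, which acts transitively on $T^1\AdS_3$. We may therefore rescale $\sigma$ so that $m_\sigma=\mu$. The other conformal measure we use is provided by the following known results.

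\begin{theo}\label{t:known}\
\begin{enumerate}
\item One has $\dG\leq1$, and there is a conformal measure $\omega$ of dimension $\dG$ with support $\Lambda$.
\item One has $\dG=h_{\rm top}$. After rescaling $\omega$, the measure $m_\omega$ descends to the probability measure of maximal entropy on $\K$.
\item There is $\eps_0>0$ such that, for all $f_1,f_2\in\CT(\M)$ and $t\geq0$,
\[
\int_\K f_1\,(f_2\circ\varphi_t)\,dm_\omega=m_\omega(f_1)m_\omega(f_2)+O(e^{-\eps_0t}).
\]
\end{enumerate}
\end{theo}

Part (1) is \cite[Theorem 1.2 and Section 4]{GM}. For (2), see \cite[Theorem 3.2]{Sam} and, in the present setting, \cite{Car}. If $\Gamma$ is not Fuchsian, it is an irreducible projective Anosov subgroup, and (3) is \cite[Theorems C and H]{DMS} with zero potential. If $\Gamma$ is Fuchsian, $\K$ is the unit tangent bundle of a closed hyperbolic surface, and (3) is classical \cite{Rat}.

\begin{prop}\label{p:asym}
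There are $c_\Gamma,\eps>0$ such that, for all $f_1,f_2\in\CT(\M)$ and $t\geq0$,
\[
\pa{f_1\circ\varphi_{-t}}{f_2}=e^{(\dG-2)t}\big(2c_\Gamma\,u_+(f_1)\,u_-(f_2)+O(e^{-\eps t})\big).
\]
\end{prop}

\begin{proof}
We write a correlation as the sum over $\Gamma$ of a smooth function of the matrix $e^{-t}\gamma$. We then compare the two measures on matrices of rank one.

Write $f_i=\sum_\gamma\tilde f_i\circ\gamma$ with $\tilde f_i\in\CT(\widetilde\M)$. Extend $\tilde f_i$ by zero to $T^1\AdS_3$, and then to an element of $\CT((\R^4\setminus0)^2)$. For a $4\times4$ matrix $B$, with adjoint $B^*$ for $\ip\cdot\cdot$, put
\[
\Psi_\nu(B)=\iint_{\ip{Ba}b>0}\int_0^\infty \tilde f_1\Big(ra,\frac{B^*b}{r\ip{Ba}b}\Big)\,\tilde f_2\Big(rBa,\frac{b}{r\ip{Ba}b}\Big)\frac{dr}r\,\frac{d\nu(a)\,d\nu(b)}{\ip{Ba}b^{s}} .
\]
The integrand vanishes unless $r$ and $\ip{Ba}b$ lie in a fixed compact subset of $(0,\infty)$. Hence $\Psi_\nu$ is smooth in $B$. Apply \eqref{e:mnu} to $\tilde f_1\,(\tilde f_2\circ\gamma\varphi_t)$ and replace $b$ by $\gamma^{-1}b$, which conformality allows. Summing over $\gamma$ gives
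\begin{equation}\label{e:unfold}
e^{st}\int_\M f_1\,(f_2\circ\varphi_t)\,dm_\nu=\sum_{\gamma\in\Gamma}\Psi_\nu(e^{-t}\gamma).
\end{equation}
By Lemma \ref{l:return}, only terms with $\|\gamma\|\leq Ce^t$ contribute.

For $\tilde f\in\CT(\widetilde\M)$, define the horospherical integral $\A^+_\nu\tilde f\in\CT(N)$ by
\[
\A^+_\nu\tilde f(\xi)=\int_{\ip a\xi>0}\tilde f\Big(\frac a{\ip a\xi},\xi\Big)\frac{d\nu(a)}{\ip a\xi^{s}},
\]
and define $\A^-_\nu\tilde f$ by exchanging the two arguments of $\tilde f$. Then \eqref{e:mnu} reads
\begin{equation}\label{e:disint}
m_\nu(\tilde f)=\int_{\TT^2}\int_0^\infty\A^\pm_\nu\tilde f(rb)\,r^{s-1}dr\,d\nu(b).
\end{equation}
Suppose that $B=\eta\ip\xi\cdot$ with $\eta,\xi\in\R_{>0}\Lambda$. Then $B^*=\xi\ip\eta\cdot$ and $\ip{Ba}b=\ip\xi a\ip\eta b$. The region $\ip\xi a<0$ contributes nothing to $\Psi_\nu(B)$, because a geodesic ending in $-\Lambda$ does not meet $\Omega$. Replacing $r$ by $r/\ip\xi a$ in the remaining region, we find
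\begin{equation}\label{e:factor}
\Psi_\nu(B)=\int_0^\infty\A^+_\nu\tilde f_1(\xi/r)\,\A^-_\nu\tilde f_2(r\eta)\,\frac{dr}r .
\end{equation}

Next we choose $\tilde f_1',\tilde f_2'\in\CT(\widetilde\M)$ such that
\[
\A^+_\omega\tilde f_1'=\A^+_\sigma\tilde f_1\quad\text{and}\quad\A^-_\omega\tilde f_2'=\A^-_\sigma\tilde f_2\qquad\text{on }\R_{>0}\Lambda .
\]
To do so, let $S$ be the compact set $\R_{>0}\Lambda\cap\supp\A^+_\sigma\tilde f_1$. Since $\supp\omega=\Lambda$ and geodesics with both ends in $\Lambda$ lie in $\Omega$, there is a nonnegative $G\in\CT(\widetilde\M)$ with $\A^+_\omega G>0$ on $S$. Take $\ell\in C^\infty(N)$ equal to $1/\A^+_\omega G$ on $S$, and put $\tilde f_1'(\eta,\xi)=G(\eta,\xi)\,\ell(\xi)\,\A^+_\sigma\tilde f_1(\xi)$. The function $\tilde f_2'$ is constructed in the same way.

Let $\Psi'_\omega$ be the function built from $\omega,\tilde f_1',\tilde f_2'$. By \eqref{e:factor}, $\Psi_\sigma-\Psi'_\omega$ vanishes on all the matrices $\eta\ip\xi\cdot$ above. If $\|\gamma\|\leq Ce^t$, then $e^{-t}\gamma$ is bounded, and by Lemma \ref{l:rank1} it lies within $O(e^{-\kappa t})$ of such a matrix. There are $O(e^{(\dG+\kappa/2)t})$ such elements $\gamma$. Therefore
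\[
\sum_\gamma(\Psi_\sigma-\Psi'_\omega)(e^{-t}\gamma)=O(e^{(\dG-\kappa/2)t}).
\]
Put $\eps=\min(\eps_0,\kappa/2)$. Using \eqref{e:unfold} for both measures, and then Theorem \ref{t:known}(3), we get
\[
e^{2t}\pa{f_1\circ\varphi_{-t}}{f_2}=e^{\dG t}\big(m_\omega(\tilde f_1')\,m_\omega(\tilde f_2')+O(e^{-\eps t})\big).
\]

It remains to identify the main term. Formulas \eqref{e:disint} and \eqref{e:Sx} both disintegrate $\mu$ along $b=[\xi]$. So there is $c>0$ such that, in the coordinates $(x,b)$,
\[
\int_0^\infty\A^+_\sigma\tilde f(rb)\,r\,dr=c\int\tilde f(x,b)\ip xb^{-2}\,\dv(x).
\]
By continuity this holds for every $b$. Apply it to $\tilde f=|\xi|^{\dG-2}\tilde f_1$, where $|\xi|=(\sqrt2\ip xb)^{-1}$, and integrate against $d\omega(b)$. By \eqref{e:disint} this gives $m_\omega(\tilde f_1')=c'u_+(f_1)$, with $c'=2^{1-\dG/2}c$. By symmetry $m_\omega(\tilde f_2')=c'u_-(f_2)$. We take $2c_\Gamma=c'^2$.
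\end{proof}

Taking Laplace transforms, we see that
\[
\pa{R_X(\la)f_1}{f_2}-\frac{2c_\Gamma\,u_+(f_1)\,u_-(f_2)}{\la-\dG+2}
\]
is holomorphic in $\Re\la>\dG-2-\eps$. This completes the proof of Theorem \ref{thA}.\qed

\section{Poincar\'e series}\label{s:poinc}

We first compute pushforwards of the flow resolvent. We then continue the Poincar\'e series pointwise, a step that Theorem \ref{thC} does not need.

\subsection{Polar coordinates}
By \eqref{e:Sx}, $\pi$ is proper on $\K_\pm\cap T^1M$. If $\Pi$ is a polar coefficient of $R_X$, the support property from Section \ref{s:cont} shows that $\pi_*\Pi\pi^*$ is well defined. Its range lies in the finite-dimensional space $\pi_*\Ran\Pi$, because $\Pi\pi^*f=\Pi(\theta\pi^*f)$ for any $\theta\in\CT(T^1M)$ equal to $1$ near $\K_+\cap\supp\pi^*f$.

We shall also use that $|\ip xy^2-1|^{-1/2}$ is locally integrable on $\Omega\times\Omega$. To see this, fix $y$ and write $x=\sqrt{1+q(w)}\,y+w$ with $w\in y^\perp$, on the region $\ip xy>0$. The function becomes $|q(w)|^{-1/2}$, which is locally integrable on three-dimensional Minkowski space. By \eqref{e:minus1} there is no other singularity.

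\begin{lemma}\label{l:polar}
Let $A(\la)=\sum_jc_jR_X(\la+\la_j)$ be a finite sum with $\sum_jc_j=0$, and put $\phi(t)=\sum_jc_je^{-\la_jt}$. Let $\theta_n\in\CT(T^1M;[0,1])$ be eventually equal to $1$ on each compact set. Then the weak limit
\[
\pi_*A(\la)\pi^*:=\lim_{n\to\infty}\pi_*\theta_nA(\la)\theta_n\pi^*:\ \CT(M)\to\D'(M)
\]
exists off the poles of $A$ and is a meromorphic family of continuous operators on $\C$. Its polar coefficients are the pushforwards of those of $A$. For large $\Re\la$ its kernel is
\begin{equation}\label{e:kernel}
\sum_{\ip x{\gamma y}>1}\ \frac{e^{-\la t}\phi(t)}{2\sinh^2t}\bigg|_{t=d(x,\gamma y)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $f_1,f_2\in\CT(M)$ be supported in the image of a compact set $K\subset\Omega$. Extend $\pi^*f_i$ by zero to $\M$ and put, for $t>0$,
\[
I(t)=\int_\M(\pi^*f_1\circ\varphi_{-t})\,\pi^*f_2\,d\mu .
\]
Let $I_n(t)$ be the same integral with $\theta_n\pi^*f_i$ in place of $\pi^*f_i$.

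The map $(t,v)\mapsto x\cosh t-v\sinh t$ is a diffeomorphism from $(0,\infty)\times T^1_x\AdS_3$ onto $\{y\mid\ip xy>1\}$. It pulls $g$ back to $dt^2+\sinh^2t\;q|_{T^1_x\AdS_3}$, and hence $\dv$ to $\sinh^2t\,dt\,dS_x$. So $\int_0^\infty e^{-\la t}\phi(t)I(t)\,dt$ is the integral of \eqref{e:kernel} against $f_2(x)f_1(y)$. Since $\phi(0)=0$, each term of \eqref{e:kernel} is $O(|\ip x{\gamma y}^2-1|^{-1/2})$ near the light cone. The part $t\leq1$ of the integral over $(t,x,v)$ therefore converges absolutely for all $\la$. By \eqref{e:size}, the rest converges absolutely for large $\Re\la$.

Suppose that $t\geq1$ and $\pi\varphi_{-t}(x,v)=\gamma y$, with $x,y\in K$. Then $v=(x\cosh t-\gamma y)/\sinh t$, and $|\gamma y|\leq C\cosh t$ by \eqref{e:size}. So $(x,v)$ stays in a fixed compact set, and by symmetry so does $\gamma^{-1}\varphi_{-t}(x,v)$. Hence $I_n=I$ on $[1,\infty)$ for all $n\geq n_0(K)$. For these $n$,
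\[
\pa{A(\la)\theta_n\pi^*f_1}{\theta_n\pi^*f_2}=\pa{A(\la)\theta_{n_0}\pi^*f_1}{\theta_{n_0}\pi^*f_2}+\int_0^1e^{-\la t}\phi(t)\big(I_n(t)-I_{n_0}(t)\big)dt ,
\]
first for large $\Re\la$ and then on $\C$ by continuation. By dominated convergence, the last term tends to an entire function that is $O(\|f_1\|_\infty\|f_2\|_\infty)$ locally uniformly in $\la$. All the assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}
Take $\phi(t)=\frac12e^{2t}+\frac12e^{-2t}-1=2\sinh^2t$ in Lemma \ref{l:polar}. This gives \eqref{e:DX} as an identity of operators. The claims about ranks and about the pole $\dG$ then follow from Theorem \ref{thA} and $\pi_*u_\pm=f_\Gamma$. It remains to prove smoothness in $(x,y)$, for which we use case (P) of Section \ref{s:fred}.

For $y\in K$ and $\Re s>\dG$, consider the finite measure
\[
\Theta_{s,y}=\sum_{\gamma\in\Gamma}|\gamma y|^{-s}\,\delta_{[\gamma y]}\ \in H^{-k}(\Sph^3),\qquad k\geq2,
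\]
viewed as a generalized function by means of the round measure. The Jacobian of $p\mapsto\gamma\cdot p$ on $\Sph^3$ is $|\gamma p|^{-4}$, so reindexing the sum gives $\rho_{s-4}(\gamma)\Theta_{s,y}=\Theta_{s,y}$. Thus \eqref{e:fred} with $\psi=\chi=1$ yields
\[
\Theta_{s,y}=(1-T^\chi_{s-4})^{-1}(\psi_0\Theta_{s,y}).
\]
By \eqref{e:size}, $\psi_0\Theta_{s,y}$ is a finite sum of point masses. It is entire in $s$, and of class $C^{k-2}$ in $y$ with values in $H^{-k}$. Proposition \ref{p:fred} therefore continues $\Theta_{s,y}$ to $\C$, and $k$ may be taken arbitrarily large.

Let $\sum'$ denote the sum over $\Gamma$ with a finite set removed, chosen so that $\zeta=\ip x{\gamma y}\geq2$ on $K\times K$ for all remaining terms. Take $\theta\in C^\infty(\Sph^3)$ equal to $1$ near $\Lambda$ and such that $\ip xp>0$ on $\overline K\times\supp\theta$. The series $Z_s(x,y)=\sum'\zeta^{-s}$ differs from $\pa{\Theta_{s,y}}{\theta\ip x\cdot^{-s}}$ by finitely many smooth entire terms. So $Z_s$ is meromorphic on $\C$ with values in $C^\infty(K\times K)$.

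Finally, Taylor's formula in the variable $\zeta^{-2}$ gives
\[
e^{-\la d(x,\gamma y)}=\zeta^{-\la}\big(1+\sqrt{1-\zeta^{-2}}\big)^{-\la}=\sum_{j<J}b_j(\la)\,\zeta^{-\la-2j}+O(\|\gamma\|^{-\Re\la-2J}),
\]
with $b_j$ entire. The remainder estimate is locally uniform in $\la$. It also holds for all derivatives in $(x,y)$, since $\zeta\asymp\|\gamma\|$ and the derivatives of $\zeta$ are $O(\|\gamma\|)$. Hence $\sum'e^{-\la d(x,\gamma y)}-\sum_{j<J}b_j(\la)Z_{\la+2j}$ is holomorphic in $\Re\la>\dG-2J$ with values in $C^\infty(K\times K)$. Since $J$ is arbitrary, the proof is complete.\qed

\section{Resolvent of the pseudo-Riemannian Laplacian}\label{s:box}

We check that $F_\la$ gives a fundamental solution, and then deduce the main theorem.

\begin{lemma}\label{l:fund}
For $y\in\AdS_3$ and $\la\in\C$, one has $(\Box_g+\la(\la+2))F_\la(\ip\cdot y)=\delta_y$ on $\{x\mid\ip xy>-1\}$.
\end{lemma}

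\begin{proof}
Put $P=\Box_g+\la(\la+2)$, $\zeta=\ip\cdot y$ and $u=F_\la\circ\zeta$. On functions of $\zeta$, the operator $P$ acts as
\[
(1-\zeta^2)\partial_\zeta^2-3\zeta\partial_\zeta+\la(\la+2)=\frac1{\sinh t}\big(-\partial_t^2+(\la+1)^2\big)\sinh t,\qquad\zeta=\cosh t .
\]
This annihilates $\frac i{4\pi}e^{-(\la+1)t}/\sinh t$, which is holomorphic in $\zeta\in\C\setminus(-\infty,1]$. Its boundary value from the upper half-plane, taken in $L^1_{\rm loc}(-1,\infty)$, is $F_\la$. So $F_\la$ solves the ordinary differential equation in the sense of distributions. On our region $\zeta$ is a submersion away from $y$. Hence $Pu$ is supported at $y$.

In the coordinate $w\in y^\perp$ of Section \ref{s:poinc}, we thus have a finite sum $Pu=\sum_\alpha c_\alpha\partial^\alpha\delta_0$. Also $u=E+O(1)$ near $0$, where $E=\frac i{4\pi}(q(w)+i0)^{-1/2}$. This is the standard solution of $\Box_0E=\delta_0$ for the flat wave operator $\Box_0$ on $y^\perp$ \cite[Theorem 6.2.1]{Hor}. Dilate by $w\mapsto rw$ and let $r\to0$. Then $ru(r\,\cdot)\to E$ in $L^1_{\rm loc}$, and the coefficients of the dilated operator $r^2P$ converge smoothly to those of $\Box_0$. Therefore
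\[
\sum_\alpha c_\alpha r^{-|\alpha|}\partial^\alpha\delta_0=r^3(Pu)(r\,\cdot)\longrightarrow\Box_0E=\delta_0 ,
\]
which forces $Pu=\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
By \eqref{e:minus1}, each term $F_\la(\ip x{\gamma y})$ is defined on $\Omega\times\Omega$, and it is entire in $\la$ with values in $L^1_{\rm loc}$. By \eqref{e:size}, it is $O(\|\gamma\|^{-\Re\la-2})$ on compact sets for large $\gamma$. So the series defining $R_{\Box_g}(\la)$ converges in $L^1_{\rm loc}$ for $\Re\la>\dG-2$, and in particular for $\Re\la>-1$. There Lemma \ref{l:fund} gives $(\Box_g+\la(\la+2))R_{\Box_g}(\la)=\mathrm{Id}$.

Let $H(\la)$ be the operator whose kernel is the sum of the terms with $\ip x{\gamma y}<1$. This sum is locally finite by \eqref{e:size}, so $H$ is entire. For the other terms put $t=d(x,\gamma y)$. Then
\[
F_\la(\cosh t)=\frac i{4\pi}\,\frac{e^{-(\la+1)t}}{\sinh t}=\frac i{4\pi}\,\frac{e^{-\la t}(1-e^{-2t})}{2\sinh^2t}.
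\]
Lemma \ref{l:polar} with $\phi(t)=1-e^{-2t}$ now gives \eqref{e:BoxX}, together with the meromorphic continuation and the finiteness of the ranks. The resolvent equation persists by continuation.

If $\Re\la_0>\dG-4$, then $R_X(\la+2)$ is holomorphic at $\la_0$ by Theorem \ref{thA}. Taking residues in \eqref{e:BoxX} gives $\Pi^{\Box_g}_{\la_0}=\frac i{4\pi}\pi_*\Pi^X_{\la_0}\pi^*$. As noted before Lemma \ref{l:polar}, the range of this operator lies in $\pi_*\Ran\Pi^X_{\la_0}$. Finally, Theorem \ref{thA} leaves $\dG-2$ as the only possible pole in $\Re\la>\dG-2-\eps$. It is at most simple, and its residue is
\[
\frac i{4\pi}\,2c_\Gamma\,\pi_*u_-\otimes\pi_*u_+=\frac i{2\pi}\,c_\Gamma\,f_\Gamma\otimes f_\Gamma\neq0 .\qedhere
\]
\end{proof}

\begin{rem}\label{r:onto}
The space $\pi_*\Ran\Pi^X_{\la_0}$ can be larger than $\Ran\Pi^{\Box_g}_{\la_0}$. Let $\Gamma$ be Fuchsian with $\Lambda=\{a\in\TT^2\mid a_1=0,\ a_2>0\}$, so that $\dG=1$, and take $\la_0=-2$. Let $f=\phi(x_1)\in\CT(M)$, where $\phi\in\CT(-1,1)$ is odd and $m=\int s\phi(s)\,ds\neq0$. On compact subsets of $\widetilde\M$ and in the sense of distributions, as $t\to+\infty$,
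\[
\pi^*f\circ\varphi_{-t}=\phi\big((e^t\eta_1+e^{-t}\xi_1)/\sqrt2\big)=-2m\,e^{-2t}\delta_0'(\eta_1)+O(e^{-3t}).
\]
Hence $\Pi^X_{-2}\pi^*f=-2m\,\delta_0'(\eta_1)\neq0$. By \eqref{e:Sx}, its pushforward is a multiple of $\int_{a_2>0}\delta_0'(a_1)\,d\sigma(a)=0$, so $\Pi^{\Box_g}_{-2}f=0$. By transposition, $f$ annihilates $\Ran\Pi^{\Box_g}_{-2}$ but not $\pi_*\Ran\Pi^X_{-2}$.
\end{rem}

\end{document}
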